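\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[Short proofs for regenerative permutations]{Short proofs for regenerative random permutations of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman and Tang showed that a regenerative permutation of $\Np$ has a stationary version on $\ZZ$ exactly when it is positive recurrent, and described that version.
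We derive their theorem from one formula for finite strings of blocks, with no limit theorem and no aperiodicity assumption.
We also shorten the proofs of their main results on $p$-shifted and $p$-biased permutations, remove two of the three hypotheses from their recurrence criterion, and compute all splitting probabilities of the GEM$(\theta)$ model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Many random permutations of $\Np:=\{1,2,\ldots\}$ fall apart into permutations of finite intervals. Examples include:
\begin{itemize}
\item the infinite Mallows permutations of Gnedin and Olshanski \cite{GO10}, whose decomposition was used by Basu and Bhatnagar \cite{BB} and by Gladkich and Peled \cite{GP};
\item the order in which values are discovered in sampling from a GEM distribution \cite{PT,DPT}.
\end{itemize}
Pitman and Tang \cite{PT} brought these examples under the common notion of a regenerative permutation. Their theorem \cite[Theorem 3.2]{PT} says when such a permutation has a stationary two-sided version, and describes it. Their other main results verify its hypothesis for particular models. This article gives short, self-contained proofs of the theorem and of these results.

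We begin with the terminology of \cite{PT}. Write $[n]:=\{1,\ldots,n\}$, and $\mathfrak{S}_n$ for the set of permutations of $[n]$. A permutation $\Pi$ of $I=\Np$ or $I=\ZZ$ {\em splits at} $n$ if it maps $I\cap(-\infty,n]$ onto itself. It then has a {\em residual permutation}
$$\Pi^n_i:=\Pi_{n+i}-n\quad\mbox{for } i\in\Np.$$
If $\Pi$ splits at both $m$ and $n>m$, its {\em reduced block} on $(m,n]$ is the restriction of $\Pi^m$ to $[n-m]$.

Let $T_k:=T_0+Y_1+\cdots+Y_k$ be a renewal process. So the $Y_i\in\Np\cup\{\infty\}$ are independent and identically distributed (i.i.d.), and independent of the finite delay $T_0\ge0$. Set $p_n:=\PP(Y_1=n)$ and $\mu:=\EE Y_1\le\infty$. Let $R_n$ be the indicator that $n$ is one of the $T_k$.

\begin{definition}\label{defreg}
A random permutation $\Pi$ of $\Np$ is {\em regenerative} if it splits at each finite $T_k$, and the following holds whenever $n>0$ and $\PP(R_n=1)>0$. Given $R_n=1$, the {\em residual pair} $(\Pi^n,(R_{n+i};\,i\ge1))$ is independent of $(R_0,\ldots,R_n)$ and is distributed as a fixed pair $(\Pi^0,R^0)$, where $R^0$ is the indicator sequence of the renewal process with zero delay.

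A {\em stationary version} of $\Pi$ is a random permutation $\Pi^*$ of $\ZZ$, together with a random set of its splitting times, unbounded in both directions and with indicators $R^*_z$, such that
\begin{itemize}
\item the process $((\Pi^*_z-z,R^*_z);\,z\in\ZZ)$ is stationary;
\item given $R^*_z=1$, the residual pair at $z$ is distributed as $(\Pi^0,R^0)$.
\end{itemize}
\end{definition}

The {\em blocks} of these permutations are the reduced blocks between consecutive renewals. Definition \ref{defreg} allows them to be dependent. They are {\em governed by} $(Q_n;\,n\ge1)$ if, given all the lengths, they are independent and each block of length $n$ has the distribution $Q_n$ on $\mathfrak{S}_n$. The permutation $\Pi$ is {\em recurrent} if $Y_1<\infty$ almost surely, {\em positive recurrent} if $\mu<\infty$, and {\em strictly regenerative} if every splitting time is a renewal.

\begin{theorem}[{\cite[Theorem 3.2]{PT}}]\label{thmmain}
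A regenerative permutation $\Pi$ of $\Np$ has a stationary version if and only if $\mu<\infty$. In that case:
\begin{enumerate}[$(i)$]
\item The stationary version is unique in law, and $\PP(R^*_z=1)=1/\mu$ for all $z\in\ZZ$. It is regenerative: given $R^*_z=1$, the residual pair at $z$ is independent of $(R^*_y;\,y\le z)$.
\item List its renewals as $\cdots<T_{-1}<0\le T_0<T_1<\cdots$, and let $B_i$ be the block on $(T_{i-1},T_i]$, of length $Y_i$. The lengths are independent, $Y_i$ has distribution $p$ for $i\ne0$, and
$$\PP(Y_0=n)=np_n/\mu\quad\mbox{for } n\ge1.$$
Given the lengths, $T_0$ is uniform on $\{0,\ldots,Y_0-1\}$. Given the lengths and $T_0$, the blocks $B_i,B_{i+1},\ldots$ are distributed as the blocks of $\Pi^0$ given that their lengths are $Y_i,Y_{i+1},\ldots$. In particular, if the blocks of $\Pi$ are governed by $(Q_n;\,n\ge1)$, then the $B_i$ are conditionally independent with distributions $Q_{Y_i}$.
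\end{enumerate}
\end{theorem}

We know of two earlier routes to this theorem.
\begin{itemize}
\item Pitman and Tang deduce it from the total variation limit theorem for regenerative processes \cite[Chapter VI]{Asmussen}. That result contains the renewal theorem, and is quoted in \cite{PT} for aperiodic $p$ only.
\item The shortest route is discrete Palm theory, which goes back to Kakutani \cite{Kakutani} and Kac \cite{Kac}. One averages over the shifts within a block, proves invariance by a telescoping sum with a random number of terms, identifies the law seen from a renewal, and obtains uniqueness from an inversion formula. See Thorisson \cite{Thorisson}, Baccelli and Konstantopoulos \cite{BK}, and Debowski \cite{Debowski}.
\end{itemize}
Our proof replaces these separate computations by the single formula
\begin{equation}\label{slogan}
\PP(\mbox{a given string of blocks occupies a given place in }\Pi^*)=\frac{\PP(\Pi^0\mbox{ starts with that string})}{\mu}.
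\end{equation}
For strings covering the origin, \eqref{slogan} holds by construction. Stationarity follows because the right side does not mention the place. Uniqueness and the converse follow because a block of length $n$ can cover the origin in $n$ ways. Neither the construction nor the formula is new: the first is the classical one by length-biasing, and the second is the Palm formula on cylinder events. What is simplified is the verification. The saving is large compared with the first route, and modest compared with the second, which is already short.

Most of the work in \cite{PT} lies in deciding when $\mu<\infty$, and we turn to this next. For a strictly regenerative $\Pi$ with zero delay, let
$$u_0:=1,\quad u_n:=\PP(\Pi\mbox{ splits at }n),\quad U(z):=\sum_{n\ge0}u_nz^n,\quad F(z):=\sum_{n\ge1}\PP(Y_1=n)z^n.$$
Let $C_{n,j}$ be the number of $j$-cycles contained in $[n]$, and $\nu_j$ the mean number of $j$-cycles in the first block. Say that $\Pi$ has {\em cycle frequencies} if $C_{n,j}/n\to\nu_j/\mu$ almost surely for every $j$.

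In the first model, $p$ denotes the common distribution of i.i.d.\ variables $X_1,X_2,\ldots$ in $\Np$, with $p_1>0$. The {\em $p$-shifted permutation} takes for $\Pi_j$ the $X_j^{th}$ smallest element of $\Np\setminus\{\Pi_1,\ldots,\Pi_{j-1}\}$.

\begin{proposition}[{\cite[Proposition 1.4]{PT}}]\label{propshift}
Let $\Pi$ be a $p$-shifted permutation.
\begin{enumerate}[$(i)$]
\item For each injection $\pi:[n]\to\Np$, the probability that $\Pi$ agrees with $\pi$ on $[n]$ is $\prod_{j=1}^np_{x_j}$, where $x_j:=\pi_j-\#\{i<j:\pi_i<\pi_j\}$.
\item $\Pi$ is strictly regenerative, with $u_n=\prod_{j=1}^n(p_1+\cdots+p_j)$ and $F=1-1/U$.
\item If $\EE X_1<\infty$, then $1/\mu=\lim_nu_n=\prod_{j\ge1}(1-\PP(X_1>j))>0$, and $\Pi$ has cycle frequencies and a stationary version.
\item If $\EE X_1=\infty$, then $\mu=\infty$ and there is no stationary version. In this case $\Pi$ is recurrent if and only if $U(1)=\infty$.
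\end{enumerate}
\end{proposition}

In the second model, $W_1,W_2,\ldots$ are i.i.d.\ copies of a random variable $W\in(0,1)$, and
$$V_i:=(1-W_1)\cdots(1-W_i),\qquad P_i:=V_{i-1}W_i,$$
with $V_0:=1$. Since $V_i\to0$ almost surely, $P=(P_1,P_2,\ldots)$ is a random probability distribution, called a {\em residual allocation model}. The {\em $P$-biased permutation} lists, in order of appearance, the distinct values in a sequence that given $P$ is i.i.d.\ with distribution $P$. The GEM$(\theta)$ model is the case where $W$ has density $\theta(1-w)^{\theta-1}$, with $\theta>0$.

\begin{proposition}\label{propbias}
Let $\Pi$ be the $P$-biased permutation of a residual allocation model.
\begin{enumerate}[$(i)$]
\item $\Pi$ is strictly regenerative, with
\begin{equation}\label{unbias}
u_n=\int_0^\infty e^{-x}\,\EE\prod_{i=1}^n\left(1-e^{-xW_i/V_i}\right)dx.
\end{equation}
It is positive recurrent if $\sum_{i\ge2}\EE e^{-xW_i/V_i}<\infty$ for some $x>0$.
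\item If $\EE[-\log W]<\infty$, then $\Pi$ is positive recurrent, and has cycle frequencies and a stationary version. This covers constant $W$ and every GEM$(\theta)$ model.
\item If $\EE[-\log W]=\infty$ and $\EE[-\log(1-W)]<\infty$, then $\Pi$ is not positive recurrent.
\end{enumerate}
\end{proposition}

Parts $(i)$ and $(ii)$ contain \cite[Propositions 1.7 and 1.8]{PT}. The criterion given there also requires $-\log(1-W)$ to be non-lattice and to have finite mean. Its proof uses a Yule process and a limit theorem of Gnedin, Iksanov and Roesler \cite{GIR} for the Bernoulli sieve, which Pitman and Yakubovich \cite{PY} later simplified. Here the strong law of large numbers suffices.

\begin{proposition}\label{propgem}
Let $(\theta)_j:=\theta(\theta+1)\cdots(\theta+j-1)$. For the GEM$(\theta)$-biased permutation,
\begin{equation}\label{ungem}
u_n=\Gamma(\theta+2)\sum_{j=0}^\infty\frac{(\theta)_j}{j!}\,\frac{\Gamma(\theta+j+1)}{\Gamma(2\theta+j+2)}\left(\frac{\theta}{\theta+j}\right)^n\quad\mbox{for } n\ge0.
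\end{equation}
Consequently,
\begin{equation}\label{uinf}
\frac1\mu=\lim_{n\to\infty}u_n=\frac{\Gamma(\theta+2)\Gamma(\theta+1)}{\Gamma(2\theta+2)}.
\end{equation}
\end{proposition}

Formula \eqref{uinf}, which gives $1/3$ for $\theta=1$, was obtained in \cite[Section 7]{PT} from the independence of the occupation counts of an auxiliary Markov chain. For $\theta=1$, formula \eqref{ungem} becomes
$$u_n=\sum_{j\ge1}\frac{2}{j^n(j+1)(j+2)}.$$
This was announced in \cite[Proposition 7.2]{PT}, and proved by Duchamps, Pitman and Tang \cite{DPT} using the duality of multiple zeta values. For general $\theta$ they express $u_n$ as an $(n-1)$-fold sum. We have not found the single series \eqref{ungem} in the literature.

\bigskip

{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} proves Theorem \ref{thmmain}.
\item Section \ref{s3} gives a test for strict regeneration, and proves Proposition \ref{propshift}.
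\item Section \ref{s4} proves Proposition \ref{propbias}.
\item Section \ref{s5} proves Proposition \ref{propgem}.
\end{itemize}
The proofs assume no result from \cite{PT}, from renewal theory or from Palm theory.

\section{Regenerative and stationary permutations}\label{s2}

This section proves Theorem \ref{thmmain}. Let $\Omega$ be the space of permutations of $\ZZ$ marked with a set of splitting times, called renewals, which is unbounded in both directions. Its $\sigma$-field is generated by the coordinates $(\Pi^*_z-z,R^*_z)$. In the notation of Theorem \ref{thmmain}$(ii)$, a point of $\Omega$ is the same thing as a sequence $B=(B_i;\,i\in\ZZ)$ of finite permutations together with an integer $0\le T_0<Y_0$.

Write $|b|:=n$ for $b\in\mathfrak{S}_n$. For a string $\bb=(b_1,\ldots,b_k)$ of finite permutations and $a\in\ZZ$, set
\begin{align*}
w(\bb)&:=\PP(\mbox{the first $k$ blocks of $\Pi^0$ are } b_1,\ldots,b_k),\\
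[a;\bb]&:=\{\mbox{$a$ is a renewal, and the next $k$ blocks are } b_1,\ldots,b_k\}\subseteq\Omega.
\end{align*}
Call $[a;\bb]$ a {\em patch}, and say that it {\em covers} the integers in $(a,a+|b_1|+\cdots+|b_k|]$.

\begin{lemma}\label{lempatch}
A probability on $\Omega$ is determined by its values on the patches covering both $0$ and $1$.
\end{lemma}

\begin{proof}
Two such patches both prescribe the block containing $0$, so their intersection is empty or is another such patch. For each $N\ge1$, listing the blocks that meet $[-N,N]$, with their positions, partitions $\Omega$ into countably many such patches. On each of them the coordinates in $[-N,N]$ are constant. So these patches and $\emptyset$ form a $\pi$-system that generates the $\sigma$-field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
{\em Necessity and uniqueness.} Let $\PP^*$ be the law of a stationary version, and $\rho:=\PP^*(R^*_z=1)$. Its renewals are unbounded, so $\rho>0$ and $\Pi$ is recurrent. By definition, $\PP^*[a;\bb]=\rho\,w(\bb)$ for every patch. The origin lies in exactly one block, and a block $b$ can cover it in $|b|$ positions. Hence
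$$1=\sum_b|b|\,\rho\,w(b)=\rho\mu.$$
So $\mu<\infty$ and $\rho=1/\mu$, and Lemma \ref{lempatch} determines $\PP^*$.

\smallskip\noindent
{\em Existence.} Assume $\mu<\infty$. For $k\ge1$, the event $\{T_k=n\}$ and the values of $Y_1,\ldots,Y_k$ on it are determined by $R_0,\ldots,R_n$. By Definition \ref{defreg}, the blocks of $\Pi$ after $T_k$ are therefore distributed as those of $\Pi^0$, independently of $Y_1,\ldots,Y_k$. In particular, the blocks after $T_1$ form a stationary sequence. Let $\PP^0$ be the law of its two-sided Kolmogorov extension $B=(B_i;\,i\in\ZZ)$, and write $Y_i=|B_i|$ from now on. Then under $\PP^0$, for every $i\in\ZZ$,
\begin{equation}\label{palm}
(B_i,B_{i+1},\ldots)\mbox{ is distributed as the blocks of $\Pi^0$, and is independent of }(Y_j;\,j<i).
\end{equation}
For blocks governed by $(Q_n;\,n\ge1)$, this just says to take the $B_i$ i.i.d. Define $\PP^*$ on $\Omega$ by
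\begin{equation}\label{defstar}
\PP^*(T_0=t,\ B\in C):=\mu^{-1}\,\PP^0(Y_0>t,\ B\in C)\quad\mbox{for } t\ge0.
\end{equation}
This is a probability, because $\sum_{t\ge0}\PP^0(Y_0>t)=\mu$.

If the $r^{th}$ block of a patch $[a;\bb]$ contains $0$, then the patch is the event that $(B_{1-r},\ldots,B_{k-r})=\bb$ and that $T_0$ takes one specified value less than $|b_r|$. So for every patch covering $0$,
\begin{equation}\label{key}
\PP^*[a;\bb]=w(\bb)/\mu.
\end{equation}
If $[a;\bb]$ covers $0$ and $1$, then it and its translate $[a-1;\bb]$ both cover $0$, so they have equal probabilities. By Lemma \ref{lempatch}, $\PP^*$ is translation invariant. Hence \eqref{key} holds for all patches.

Summing \eqref{key} over strings of one block gives $\PP^*(R^*_z=1)=1/\mu$. To prescribe a renewal at $z$ and finitely many blocks on each side of it is to prescribe a patch. So \eqref{key} says that given $R^*_z=1$, the two-sided sequence of blocks seen from $z$ has law $\PP^0$. By \eqref{palm}, $\PP^*$ is the law of a stationary version, and is regenerative. This proves $(i)$.

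\smallskip\noindent
{\em Part $(ii)$.} Under $\PP^0$ the lengths are i.i.d.\ with distribution $p$. So by \eqref{defstar},
$$\PP^*(Y_0=n,\ T_0=t)=p_n/\mu\quad\mbox{for } 0\le t<n,$$
and the other lengths are i.i.d.\ with distribution $p$, independently of $(Y_0,T_0)$. The weight $1(Y_0>t)/\mu$ in \eqref{defstar} depends on $B$ only through the lengths. So the $\PP^*$ law of $B$ given the lengths and $T_0$ equals its $\PP^0$ law given the lengths, which is described by \eqref{palm}.
\end{proof}

\begin{remark}
The display in \cite[Theorem 3.2(i)]{PT} matches only the residual permutations, and does not mention the residual renewals. The law of $\Pi^*$ is unique under that reading too. Indeed, let $\Pi^*$ be stationary and regenerative, with residual permutations distributed as $\Pi^0$. Conditioning on $T_0$ shows that its residual permutation at $T_0$ is also distributed as $\Pi^0$. For measurable $g$ with values in $[0,1]$, put $g_n(\pi):=g(\pi_{n+i}-n-i;\,i\ge1)$. The average of $g_n(\Pi^*)$ over $0\le n<N$ has mean $\EE g_0(\Pi^*)$, and shifting the range of $n$ by $T_0$ changes this average by at most $\min(T_0/N,1)$. So $\EE g_0(\Pi^*)=\lim_NN^{-1}\sum_{n<N}\EE g_n(\Pi^0)$, which by stationarity determines the law of $\Pi^*$.
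\end{remark}

\section{$p$-shifted permutations}\label{s3}

This section proves Proposition \ref{propshift}. We first record some classical facts about recurrent events \cite[Chapter XIII]{Feller}, in a form that serves both models.

\begin{lemma}\label{lemstrict}
Let $\Pi$ be a random permutation of $\Np$ such that
\begin{equation}\label{factor}
\PP(\Pi|_{[n]}=b,\ \Pi^n\in\cdot\,)=\PP(\Pi|_{[n]}=b)\,\PP(\Pi\in\cdot\,)\quad\mbox{for all } n\ge1,\ b\in\mathfrak{S}_n.
\end{equation}
Then $\Pi$ is strictly regenerative, $F=1-1/U$, and $\Pi$ is recurrent if and only if $U(1)=\infty$. If $u_n$ converges, its limit is $1/\mu$. If $\mu<\infty$, then $\Pi$ has cycle frequencies.
\end{lemma}

\begin{proof}
When $\Pi$ splits at $n$, the earlier splitting times are read from $\Pi|_{[n]}$ and the later ones from $\Pi^n$. So \eqref{factor} gives strict regeneration. Applied repeatedly to those $b$ that split only at $|b|$, it shows that the blocks are i.i.d.\ in the recurrent case. Decomposing at the first splitting time gives $U=1+FU$, so $F(1)=1$ if and only if $U(1)=\infty$. Moreover,
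$$(1-z)U(z)=\frac{1-z}{1-F(z)}=\Big(\sum_{k\ge0}\PP(Y_1>k)z^k\Big)^{-1}\quad\mbox{for } 0<z<1.$$
As $z\uparrow1$, the right side tends to $1/\mu$, and the left side tends to $\lim_nu_n$ if this limit exists. Finally, every cycle lies in one block. So for $T_k\le n<T_{k+1}$, the count $C_{n,j}$ lies between the numbers of $j$-cycles in the first $k$ and the first $k+1$ blocks. If $\mu<\infty$, the strong law gives $C_{n,j}/n\to\nu_j/\mu$.
\end{proof}

With this lemma, the auxiliary Markov chain used in \cite{BB,PT} is not needed.

\begin{proof}[Proof of Proposition \ref{propshift}]
Almost surely $X_j=1$ infinitely often, and each such step takes the least unused integer. So $\Pi$ is a bijection.

\noindent$(i)$ The event in question is $\{X_j=x_j \mbox{ for all } j\le n\}$.

\noindent$(ii)$ $\Pi$ splits at $n$ if and only if $X_j\le n-j+1$ for all $j\le n$, which gives $u_n$. On this event, $\Pi^n$ is the $p$-shifted permutation driven by $X_{n+1},X_{n+2},\ldots$. So \eqref{factor} holds, and Lemma \ref{lemstrict} applies.

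\noindent$(iii)$-$(iv)$ The sequence $u_n$ decreases to $\prod_{j\ge1}(1-\PP(X_1>j))$. All factors are positive, so the product is positive if and only if $\sum_j\PP(X_1>j)<\infty$, that is $\EE X_1<\infty$. Now apply Lemma \ref{lemstrict} and Theorem \ref{thmmain}.
\end{proof}

\section{$P$-biased permutations}\label{s4}

This section proves Proposition \ref{propbias}. As in \cite[Section 6]{PT}, we use the exponential clocks of Gordon \cite{Gordon} and Perman, Pitman and Yor \cite{PPY}, and reverse the order of the factors. The additional step is to write $1/\mu=\EE e^{-M}$ for a single supremum $M$, so that only the finiteness of $M$ is at issue. The variable $\log M$ is the maximum of a perturbed random walk \cite{AG}, and we treat it by the argument that is standard for perpetuities; see Goldie and Maller \cite{GM}.

\begin{proof}[Proof of Proposition \ref{propbias}]
$(i)$ Draw the sample at the times of an independent Poisson process of rate one, and let $E_i$ be the time at which the value $i$ first appears. By Poisson thinning, $E_i=\varepsilon_i/P_i$, where the $\varepsilon_i$ are i.i.d.\ standard exponential variables, independent of $P$. The permutation $\Pi$ lists the indices in increasing order of the clocks $E_i$. The least clock is the first Poisson time, so it is standard exponential and independent of $\Pi$.

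Fix $n$. The rescaled clocks $(V_nE_{n+i};\,i\ge1)$ are built from $((W_i,\varepsilon_i);\,i>n)$ just as the original clocks are built from the whole sequence. So their minimum $\varepsilon'$ is standard exponential, their ordering $\Pi'$ is a copy of $\Pi$, and $\varepsilon'$, $\Pi'$ and $((W_i,\varepsilon_i);\,i\le n)$ are mutually independent. For $b\in\mathfrak{S}_n$,
$$\{\Pi|_{[n]}=b\}=\{E_{b(1)}<\cdots<E_{b(n)}<\varepsilon'/V_n\}.$$
This event is independent of $\Pi'$, and $\Pi^n=\Pi'$ on it. Hence \eqref{factor} holds, and
$$u_n=\PP\Big(\max_{i\le n}V_nE_i<\varepsilon'\Big),\quad\mbox{where } V_nE_i=\frac{\varepsilon_i(1-W_i)\cdots(1-W_n)}{W_i}.$$
Reversing the order of the first $n$ pairs $(W_i,\varepsilon_i)$ gives
\begin{equation}\label{Mn}
u_n=\PP(M_n<\varepsilon')=\EE e^{-M_n},\quad\mbox{where } M_n:=\max_{i\le n}\frac{\varepsilon_iV_i}{W_i}.
\end{equation}
Conditioning on $\varepsilon'$ and the $W_i$ yields \eqref{unbias}. Letting $n\to\infty$ and using Lemma \ref{lemstrict}, we get
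\begin{equation}\label{M}
\frac1\mu=\EE e^{-M},\quad\mbox{where } M:=\sup_{i\ge1}\frac{\varepsilon_iV_i}{W_i}.
\end{equation}
So $\Pi$ is positive recurrent if and only if $\PP(M<\infty)>0$. The series in $(i)$ is $\sum_{i\ge2}\PP(\varepsilon_iV_i/W_i>x)$. If it converges, then $M<\infty$ almost surely by the Borel--Cantelli lemma.

\smallskip\noindent
$(ii)$-$(iii)$ Let $\lambda:=\EE[-\log(1-W)]\in(0,\infty]$. By the strong law and the Borel--Cantelli lemmas, almost surely
$$\frac{\log V_i}{i}\to-\lambda,\qquad\frac{\log\varepsilon_i}{i}\to0,\qquad
\limsup_{i\to\infty}\frac{-\log W_i}{i}=\begin{cases}0&\mbox{if }\EE[-\log W]<\infty,\\ \infty&\mbox{otherwise.}\end{cases}$$
In case $(ii)$ it follows that $\varepsilon_iV_i/W_i\to0$, so $M<\infty$. Lemma \ref{lemstrict} and Theorem \ref{thmmain} then give the remaining claims. In case $(iii)$ it follows that $M=\infty$ almost surely.
\end{proof}

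\section{GEM$(\theta)$-biased permutations}\label{s5}

This section computes the distribution function $H_n(x):=\PP(M_n\le x)$ of the maximum in \eqref{Mn}, with $M_0:=0$. For the GEM$(\theta)$ model, the map from $H_{n-1}$ to $H_n$ has explicit eigenfunctions. All terms below are nonnegative, so sums and integrals may be interchanged freely.

\begin{proof}[Proof of Proposition \ref{propgem}]
We have $M_n=(1-W_1)\max(\varepsilon_1/W_1,M'_{n-1})$, where $M'_{n-1}$ is a copy of $M_{n-1}$ independent of $(W_1,\varepsilon_1)$. For $x>0$, the variable $x/(1-W_1)$ has density $\theta x^\theta y^{-\theta-1}$ at $y>x$. Conditioning on it gives $H_n=KH_{n-1}$, where $H_0=1$ and
$$Kh(x):=\theta x^\theta\int_x^\infty(1-e^{x-y})\,h(y)\,y^{-\theta-1}\,dy.$$
Write $v:=t/(1+t)$, and for $a>0$ let
$$h_a(x):=\frac{x^{\theta+1}}{\Gamma(\theta+1)}\int_0^\infty e^{-tx}v^a\,dt.$$
Since
$$\int_x^\infty(1-e^{x-y})e^{-ty}\,dy=\frac{e^{-tx}}{t(1+t)}\quad\mbox{and}\quad\frac{d}{dt}v^a=\frac{a\,v^a}{t(1+t)},$$
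one integration by parts gives
\begin{equation}\label{eigen}
Kh_a(x)=\frac{\theta}{a}\,\frac{x^\theta}{\Gamma(\theta+1)}\int_0^\infty e^{-tx}\,\frac{d}{dt}v^a\,dt=\frac\theta a\,h_a(x).
\end{equation}
The binomial series $t^\theta=v^\theta(1-v)^{-\theta}=\sum_{j\ge0}\frac{(\theta)_j}{j!}v^{\theta+j}$ shows that $1=\sum_{j\ge0}\frac{(\theta)_j}{j!}h_{\theta+j}$. So by \eqref{eigen},
\begin{equation}\label{Hn}
H_n=K^n1=\sum_{j\ge0}\frac{(\theta)_j}{j!}\left(\frac{\theta}{\theta+j}\right)^nh_{\theta+j}.
\end{equation}
By \eqref{Mn}, $u_n=\int_0^\infty e^{-x}H_n(x)\,dx$. Also
$$\int_0^\infty e^{-x}h_a(x)\,dx=(\theta+1)\int_0^\infty\frac{v^a\,dt}{(1+t)^{\theta+2}}=(\theta+1)\int_0^1v^a(1-v)^\theta\,dv=\frac{\Gamma(\theta+2)\Gamma(a+1)}{\Gamma(a+\theta+2)}.$$
Thus \eqref{Hn} gives \eqref{ungem}. The terms of that series are dominated by their values at $n=0$, which sum to $1$. As $n\to\infty$ only the term $j=0$ survives, and \eqref{uinf} follows by Lemma \ref{lemstrict}.
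\end{proof}

\end{document}
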